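\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\SL}{{\rm SL}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp asymptotics for elementary bounded generation of ${\rm SL}_n$ for global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring of $S$-integers in a global field. We show that every element of ${\rm SL}_n(R)$, $n\geq 3$, is a product of $n^2+n+O(n^{2/3}(\log n)^{34})$ elementary matrices, with an absolute implied constant, and that some elements require at least $n^2+n-2$ of them. This determines the first two terms of the elementary width of ${\rm SL}_n(R)$. It also confirms, up to an error $o(n)$, Trost's conjecture that this width does not depend on $R$.
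\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $R$, one says that $\SL_n(R)$ has \textit{bounded elementary generation} if there is a number $l$ such that each of its elements is a product of $l$ elementary matrices $E_{ij}(x)$. We write $\nu_n(R)$ for the least such $l$. Throughout, $K$ is a global field, $S$ is a finite non-empty set of places containing the archimedean ones, and $R$ is the ring of $S$-integers of $K$.

Carter and Keller \cite{CK} proved that $\nu_n(R)$ is finite for $n\geq3$ and rings of integers in number fields, with the bound $\frac12(3n^2-n)+36$ for $R=\mathbb Z$. Nica \cite{Nica} obtained $\frac12(3n^2-n)+29$ for $R=\mathbb F_q[T]$. Trost then found bounds which are independent of the field:

\begin{theorem}\cite[Theorems~1.3 and~4.1]{Trost}\label{trost}
Let $n\geq 3$. If $R$ is the ring of integers of a global function field, then $\nu_n(R)\leq\frac12(3n^2-n)+50$. Moreover, there is an absolute constant $L$ with $\nu_n(R)\leq\frac12(3n^2-n)+L$ for all $K$ and $S$.
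\end{theorem}

Kunyavski\u{\i}, Plotkin and Vavilov \cite{KPV} extended the uniformity to all simply connected Chevalley groups of rank at least $2$. They also proved $\nu_3(R)\leq44$ for function fields, which lowers the constant $50$ to $32$. All these bounds for $\SL_n$ share the term $\frac12(3n^2-n)$, which comes from the stable range reduction to $\SL_3$. From below, comparing dimensions gives only $\nu_n(R)\geq n^2-1$. Trost conjectured \cite[Conjecture~4.2]{Trost} that $\nu_n(R)$ is a function of $n$ alone. Our main result closes the gap up to $o(n)$:

\begin{theorem}\label{main}
There is an absolute constant $c$ such that for every global field $K$, every ring $R$ of $S$-integers in $K$ and every $n\geq3$,
\[
n^2+n-2\ \leq\ \nu_n(R)\ \leq\ n^2+n+c\,n^{2/3}(\log n)^{34}.
\]
\end{theorem}

\begin{remark}
Thus $\nu_n(R)=n^2+n+o(n)$ uniformly in $R$. In particular, the dimension bound is off by about $n$. The constant $c$ is very large, so for small $n$ only the lower bound is an improvement.
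\end{remark}

The lower bound comes from conjugation by the diagonal torus, which forces $n-1$ redundant parameters on any factorization of a suitable matrix that is $\p$-adically close to a diagonal one.

The upper bound comes from Gaussian elimination in blocks. This costs one elementary matrix per matrix entry, provided that certain minors are units. As in the preconditioning methods of computational linear algebra \cite{CEKSTV}, we first multiply by sparse matrices to make them so. To analyze these matrices we borrow an idea of Dvir and Shpilka \cite{DS}: one follows the leading positions of a subspace under cyclic shifts. The main point is that the sparse matrices can be had almost for free, as a side effect of clearing columns which must be cleared anyway. Preparing those columns costs about $n$ extra elementary matrices, once.

Section 2 collects notation and auxiliary lemmas. Sections 3 and 4 contain the proofs of the lower and the upper bound, and the last section discusses what is left open.

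\section{Basic definitions and notions}

\subsection{Rings of integers and elementary moves}

A \textit{prime} is a maximal ideal $\p$ of $R$. We use the following standard facts. The ring $R$ is a Dedekind domain with infinitely many primes and finite residue fields. It has stable range at most $2$, and finitely generated stably free $R$-modules are free. For an ideal $\mathfrak a\neq0$, the map $\SL_n(R)\to\SL_n(R/\mathfrak a)$ is onto, and every coset of $\mathfrak aR^l$ in $R^l$ is Zariski dense in $K^l$.

A row or column \textit{move} is a multiplication by an elementary matrix from the left or right. A matrix which can be turned into the identity by $l$ moves is a product of $l$ elementary matrices. We write $M_{I,J}$ for the submatrix of $M$ with rows $I$ and columns $J$, and $\SL_I(R)$ for the special linear group on the index set $I$. A matrix is \textit{primitive} if it has full rank modulo every prime. All implied constants are absolute. By Theorem~\ref{trost}, we have $\nu_a(R)=O(a^2)$ for $a\geq 3$.

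\begin{lemma}\label{stable}
A primitive $a\times k$ matrix with $a\geq k+2$ can be turned into $\binom{1_k}{0}$ by $O(ak)$ row moves.
\end{lemma}

\begin{proof}
By the stable range condition, $2a$ moves make the first two entries of the first column comaximal. Two moves then make its third entry $1$, one move makes its first entry $1$, and $a-1$ moves clear the rest of the column. The lower right $(a-1)\times(k-1)$ block is primitive. We continue with it, each time also clearing the entries above the pivot.
\end{proof}

\subsection{General position}

The next lemma is a well-known form of strong approximation off codimension two.

\begin{lemma}\label{codim}
Let $Z\subset\mathbb A^l$ be defined by polynomials over $R$. Suppose that $Z$ has codimension at least $2$ over $\overline K$ and that $Z(R/\p)\neq(R/\p)^l$ for all $\p$. Then some $x\in R^l$ lies outside $Z$ modulo every prime.
\end{lemma}

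\begin{proof}
Pick $a\in R^l\setminus Z(K)$. It lies in $Z$ modulo only finitely many primes. Pick $b\in R^l$ outside $Z$ modulo these primes, and outside the cone over $Z(\overline K)$ with vertex $a$, which is not Zariski dense. The equations of $Z$, evaluated at $a+t(b-a)$, have no common zero $t\in\overline K$. So the ideal they generate in $R[t]$ contains a non-zero $r\in R$. Modulo a prime not dividing $r$, every $t$ gives a point outside $Z$. Modulo a prime dividing $r$, one of $t=0,1$ does. Now apply the Chinese remainder theorem.
\end{proof}

For the upper bound, Theorem~\ref{trost} allows us to assume that $n$ exceeds a large absolute constant. We do so everywhere except in Section 3, and put
\[
s:=\lceil\log_2n\rceil+2,\qquad d:=\lceil n^{1/3}\rceil,\qquad h:=ds^{17},\qquad \Delta:=s^4.
\]

\begin{lemma}\label{generic}
Consider at most $n$ matrices $M_j(x)$ whose entries are affine functions of $x\in R^l$. After transposing if necessary, let $M_j$ have $a_j$ columns. Suppose that over $K$ and over each residue field, some $a_j+s-1$ rows of $M_j(x)$ form a matrix which takes every value as $x$ varies. Then there is an $x\in R^l$ for which all $M_j(x)$ are primitive.
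\end{lemma}

\begin{proof}
The $(a+s-1)\times a$ matrices of rank less than $a$ have codimension $s$. Over $\mathbb F_q$ their proportion is less than $q^a q^{-(a+s-1)}<1/n$. So Lemma~\ref{codim} applies to the locus where some $M_j$ does not have full rank.
\end{proof}

\subsection{Cyclic shifts}

We also need a variant of the fact that random Cayley graphs are expanders \cite{AR}.

\begin{lemma}\label{mixing}
For $b\leq n$ there are $a_{\nu\mu}\in\mathbb Z/b$, where $1\leq\nu\leq\Delta$ and $1\leq\mu\leq s^6$, such that for all real families $(y_{\mu\beta})$ and $(u_{\nu\beta})$ with $\beta\in\mathbb Z/b$,
\[
\sum_{\nu,\mu,\beta}y_{\mu\beta}\,u_{\nu,\beta+a_{\nu\mu}}\leq\frac1b\Big(\sum_{\mu,\beta} y_{\mu\beta}\Big)\Big(\sum_{\nu,\beta} u_{\nu\beta}\Big)+\frac\Delta8\|y\|_2\|u\|_2.
\]
\end{lemma}

\begin{proof}
Expand the left side in characters $\chi$ of $\mathbb Z/b$. The trivial character gives the first term on the right. It therefore suffices that the matrix $M_\chi=(\chi(a_{\nu\mu}))$ has operator norm at most $\Delta/8$ for every $\chi\neq1$.

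Choose the $a_{\nu\mu}$ independently and uniformly. An off-diagonal entry of $M_\chi M_\chi^*$ is a sum of $s^6$ independent variables of mean $0$ and modulus $1$. By Hoeffding's inequality for its real and imaginary parts, it exceeds $\Delta/100$ in modulus with probability at most $4\exp(-s^2/80000)$. There are at most $ns^8$ such entries in all, so for large $n$ some choice avoids all these events. Then $\|M_\chi\|^2\leq s^6+\Delta^2/100\leq\Delta^2/64$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of the first inequality in Theorem~\ref{main}]
Put $l:=n^2+n-3$. A \textit{pattern} is a sequence of $l$ pairs $(i_p,j_p)$ with $i_p\neq j_p$. It defines the polynomial matrix
\[
g(x)=E_{i_1j_1}(x_1)\cdots E_{i_lj_l}(x_l).
\]
Fix a pattern and a set $\tau$ of $n-1$ positions $p$ whose edges $\{i_p,j_p\}$ form a spanning tree on $\{1,\dots,n\}$. The $n^2+n-2$ polynomials
\[
g_{ii}\quad(i<n),\qquad g_{ij}\quad(i\neq j),\qquad x_p\quad(p\in\tau)
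\]
in $l$ variables are algebraically dependent over $K$. They are homogeneous for the $\mathbb Z^n$-grading with $\deg x_p=e_{i_p}-e_{j_p}$, in which $g_{ij}$ has degree $e_i-e_j$. Hence they satisfy a non-trivial homogeneous relation with coefficients in $R$. The degrees of the $x_p$ with $p\in\tau$ are linearly independent. So in each monomial of the relation, the exponent vector $\alpha$ of the off-diagonal entries determines the exponents of the $x_p$. The relation thus reads
\begin{equation}\label{relation}
\sum_\alpha c_\alpha(g_{11},\dots,g_{n-1,n-1})\prod_{i\neq j}g_{ij}^{\alpha_{ij}}\prod_{p\in\tau}x_p^{\beta_p(\alpha)}=0,
\end{equation}
where the sum is finite and non-empty and the $c_\alpha$ are non-zero polynomials over $R$. Fix such a relation for each of the finitely many pairs of a pattern and a set $\tau$.

Choose $\eta\in R^{n-1}$ such that all the $c_\alpha(\eta)$, all the $\eta_i$, and all the elements $\prod_{i\in I}\eta_i-1$ with $\emptyset\neq I\subset\{1,\dots,n-1\}$ are non-zero. Let $\p$ be a prime containing none of them. Choose positive integers $m_{ij}$ such that $\alpha\mapsto\sum\alpha_{ij}m_{ij}$ is injective on the finitely many $\alpha$ that occur. There is an $A\in\SL_n(R)$ with
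\[
A_{ii}\equiv\eta_i \bmod\p\quad(i<n),\qquad {\rm ord}_\p(A_{ij})=m_{ij}\quad(i\neq j).
\]
Indeed, modulo a high power of $\p$ the cofactor of the remaining entry $A_{nn}$ is a unit, so we can solve $\det A=1$ for this entry and then lift.

Suppose that $A$ is a product of at most $l$ elementary matrices. Then $A=g(x)$ for some pattern and some $x\in R^l$. Consider the graph on $\{1,\dots,n\}$ formed by the edges $\{i_p,j_p\}$ with $x_p\notin\p$. If it had a component $I$ not containing $n$, then modulo $\p$ every factor would be block diagonal with an $I$-block of determinant $1$. This would give $\prod_{i\in I}\eta_i\equiv1$, which we excluded. So the graph contains a spanning tree $\tau$. In the corresponding relation \eqref{relation}, the term indexed by $\alpha$ has valuation $\sum\alpha_{ij}m_{ij}$. These valuations are distinct, so the sum cannot vanish, a contradiction.
\end{proof}

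\section{The upper bound}

\subsection{Making a minor invertible}

\begin{definition}
Let $N$ be an index set and $\delta\in\{1,d\}$. A \textit{layout of width $\delta$} consists of pairwise disjoint subsets $I_1,\dots,I_b,J_1,\dots,J_b$ of $N$ of size $\delta$, together with a map $\epsilon:\{1,\dots,b\}\to\{1,2\}$. A \textit{gate} with this layout is a family of elements of $\SL_N(R)$ of the form
\[
x_{I_\beta}\longmapsto x_{I_\beta}+F_\beta(\sigma_{\epsilon(\beta)})\,x_{J_\beta}\qquad(1\leq\beta\leq b),
\]
all other coordinates being fixed. Here the parameters $\sigma_1,\sigma_2$ run through some $R^l$, and each $F_\beta:R^l\to R^{I_\beta\times J_\beta}$ is a surjective affine map.
\end{definition}

To \textit{use a gate} means that we name a layout, are given some gate with this layout, choose its parameters, and apply the resulting matrix. The next two lemmas hold whichever gates are given, even if these depend on our earlier choices. Note that the inverse transpose of a gate is a gate with the roles of $I_\beta$ and $J_\beta$ exchanged.

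\begin{lemma}\label{window}
Let $8s^6\delta\leq|\Omega|\leq n$ and $b:=\lfloor|\Omega|/(s^6\delta)\rfloor$, and let $\Omega'\subset\Omega$ have size $\Delta b\delta$. Let $W$ be a direct summand of $R^\Omega$ of rank at most $|\Omega|/2$. Using at most $s^{12}$ gates of width $\delta$, one can transform $W$ so that, modulo every prime, it contains no non-zero vector supported on $\Omega'$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_{s^2}$ with $\Omega_{s^2}=\Omega'$. Here each $\Omega_i$ with $i\geq1$ consists of $\Delta$ \textit{segments}, and each segment consists of $b$ \textit{blocks} of size $\delta$, numbered $0,\dots,b-1$. We regard $W$ as a fixed module and its coordinates as linear forms which the gates modify.

\textit{The layouts.} There are stages $i=1,\dots,s^2-1$. In stage $i$, let $X_1,\dots,X_\Delta$ be the segments of $\Omega_i$, and let $Y_1,\dots,Y_r$ be those of $\bigcup_{j>i}\Omega_j$, so that $r\leq s^6$. For each pair $(\nu,\mu)$, in lexicographic order, we use one gate. It adds a matrix multiple of block $\beta$ of $Y_\mu$ to block $\beta+a_{\nu\mu}\bmod b$ of $X_\nu$, where $0\leq a_{\nu\mu}<b$ is as in Lemma~\ref{mixing}. We put $\epsilon(\beta)=1$ if $\beta+a_{\nu\mu}<b$, and $\epsilon(\beta)=2$ otherwise. There are at most $s^{12}$ gates in all.

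For a residue field $\kappa=R/\p$, let $W^{(i)}\subset W\otimes\kappa$ be the subspace on which the coordinates in $\Omega_0\cup\dots\cup\Omega_i$ vanish after stage $i$. Later stages do not change these coordinates. Put $w_i:=\dim W^{(i)}$. We have to achieve $w_{s^2-1}=0$ for every $\p$. For $0\leq\nu\leq\Delta$ and $0\leq\mu\leq r$, using the coordinates after stage $i$, put
\[
W_{\nu\mu}:=\{x\in W^{(i-1)}\mid x_{X_1}=\dots=x_{X_\nu}=0,\ x_{Y_{\mu+1}}=\dots=x_{Y_r}=0\}.
\]
For $\nu\geq1$ let $U_{\nu\mu}\subset\kappa^{X_\nu}$ be the image of $W_{\nu-1,\mu}$ under $x\mapsto x_{X_\nu}$. Among the gates of stage $i$, the spaces $W_{\nu\mu}$ and $U_{\nu\mu}$ depend only on the gates $(\nu',\mu')$ with $\nu'\leq\nu$ and $\mu'\leq\mu$.

\textit{The parameters.} Call the gate $(\nu,\mu)$ \textit{optimal at $\p$} if its parameters minimize $\dim W_{\nu\mu}$, given the earlier gates. The space $W_{\nu\mu}$ is the kernel of the reduction of an $R$-linear map on $W$ which depends affinely on these parameters. Assume inductively that there are only finitely many primes at which some earlier gate, of any stage, was not optimal. By the Chinese remainder theorem and Zariski density, we can choose parameters which are optimal at all these primes and also maximize the rank of the map over $K$. This rank is attained modulo almost all primes and cannot be exceeded modulo any prime. So the gate is optimal at almost all primes, and the induction continues. As a result, \textit{at each prime at most one of all the gates is not optimal}.

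\begin{claim}
If all gates of stage $i$ are optimal at $\p$, then $w_i\leq w_{i-1}/2$ or $w_{i-1}-w_i\geq\frac34\Delta b\delta$.
\end{claim}

Put $w:=w_i$ and $\rho:=w_{i-1}-w_i$. Let $U_\nu:=U_{\nu r}$, and let $L_\mu$ be the image of $W_{\Delta\mu}$ in $\kappa^{Y_\mu}$. As $W_{0r}=W^{(i-1)}$, $W_{\Delta r}=W^{(i)}$ and $W_{\Delta0}=0$, we have
\[
\sum_\nu\dim U_\nu=\rho,\qquad\sum_\mu\dim L_\mu=w.
\]
The numbers $\rho_{\nu\mu}:=\dim (U_{\nu\mu}/U_{\nu,\mu-1})$ therefore have sum at most $\rho$.

Now $\rho_{\nu\mu}$ is the rank of the map $W_{\nu-1,\mu}\to\kappa^{X_\nu}/U_{\nu,\mu-1}$, whose source and target do not depend on the gate $(\nu,\mu)$. By optimality, no parameter $\sigma=(\sigma_1,\sigma_2)$ of this gate gives a larger rank. Let $\Lambda(\sigma):\kappa^{Y_\mu}\to\kappa^{X_\nu}$ be the map with blocks $F_\beta(\sigma_{\epsilon(\beta)})-F_\beta(0)$. Subtract the map for the parameter $0$ from the one for $\sigma$, restrict to $W_{\Delta\mu}$, and divide by $U_\nu$. This shows that
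\begin{equation}\label{halving}
{\rm rank}\big(\Lambda(\sigma):L_\mu\to\kappa^{X_\nu}/U_\nu\big)\leq2\rho_{\nu\mu}\qquad\text{for all }\sigma.
\end{equation}

Filter the coordinate space of each segment by the subspaces supported on the blocks $0,\dots,\beta$. Let $L_{\mu\beta},U_{\nu\beta}\subset\kappa^\delta$ be the graded pieces of $L_\mu$ and $U_\nu$, and let $y_{\mu\beta},u_{\nu\beta}$ be their dimensions. Write $a=a_{\nu\mu}$. The maps $\Lambda(\sigma_1,0)$ and $\Lambda(0,\sigma_2)$ respect the filtrations, shifted by $a$ and by $a-b$ respectively. The rank of a filtered map is at least that of its associated graded map. In the two cases, the graded map is the direct sum of the maps
\[
L_{\mu\beta}\to\kappa^\delta/U_{\nu,\beta+a}
\]
over the $\beta$ with $\epsilon(\beta)=1$ and $\epsilon(\beta)=2$ respectively, indices being read modulo $b$. For a uniformly random parameter, each of these maps is uniformly distributed, because $F_\beta$ is surjective. A uniformly random $k\times k'$ matrix over $\kappa$ has expected rank at least $\frac12\min(k,k')$, since each of its first $\min(k,k')$ columns raises the rank with probability at least $\frac12$. Taking the better of the two cases in \eqref{halving}, we get
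\[
8\rho_{\nu\mu}\geq\sum_\beta\min(y_{\mu\beta},\,\delta-u_{\nu,\beta+a})\geq\sum_\beta y_{\mu\beta}\Big(1-\frac{u_{\nu,\beta+a}}\delta\Big).
\]
Sum over $\nu$ and $\mu$, and apply Lemma~\ref{mixing} with $y_{\mu\beta}=0$ for $\mu>r$. Since $\|y\|_2^2\leq\delta w$ and $\|u\|_2^2\leq\delta\rho$, this yields
\[
8\rho\geq\Delta w-\frac{w\rho}{b\delta}-\frac\Delta8\sqrt{w\rho}.
\]
If $w\leq\rho$, then $w_i\leq w_{i-1}/2$. If $w>\rho$, then dividing by $w$ gives $\rho/(b\delta)\geq\frac78\Delta-8\geq\frac34\Delta$. This proves the claim.

Finally, suppose that $w_{s^2-1}>0$ at some prime. Then at most $s$ stages satisfy the first alternative of the claim. As $b\geq8$, we have $w_0\leq|\Omega|/2\leq\frac9{16}s^2\Delta b\delta$, so at most $\frac34s^2$ stages satisfy the second. At most one stage satisfies neither. Hence $s^2-1\leq\frac34s^2+s+1$, which is false.
\end{proof}

\begin{lemma}\label{minor}
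Let $3\leq|N|\leq n$, let $M\in R^{N\times J}$ be primitive, and let $I\subset N$ with $|I|=|J|$. Then $M_{I,J}$ can be made invertible by using at most $2s^{15}$ gates of width $\delta$ on the left of $M$, followed by one element of $\SL_\Omega(R)$, where $\Omega\subset N$ and $3\leq|\Omega|<8s^6\delta$. In particular, it can be made invertible by $O(|N|s^{15})$ row moves.
\end{lemma}

\begin{proof}
Order $N$ so that $I$ comes first, and let $W_0$ be the column span of the current matrix. We maintain a partition of $N$ into consecutive intervals $P,\Omega,Q$ such that, modulo every prime, $W_0\to R^P$ is surjective and $W_0\to R^{P\cup\Omega}$ is injective. At the start $\Omega=N$. Elements of $\SL_\Omega(R)$ preserve both properties. Let $W$ be the image in $R^\Omega$ of the kernel of $W_0\to R^P$. It is a direct summand whose formation commutes with reduction modulo primes, and $W\oplus R^P\cong R^J$.

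Suppose that $|\Omega|\geq8s^6\delta$. If $W$ has rank at most $|\Omega|/2$, apply Lemma~\ref{window} with $\Omega'$ at the end of $\Omega$, and move $\Omega'$ into $Q$. Otherwise apply it to the annihilator $W^\perp$, on which gates act by their inverse transposes, with $\Omega'$ at the beginning of $\Omega$. Afterwards $W\to R^{\Omega'}$ is surjective, and we move $\Omega'$ into $P$. In both cases the two properties persist, and $\Omega$ loses a fraction between $1/(2s^2)$ and $1/s^2$ of its elements. So after at most $2s^3$ steps we have $3\leq|\Omega|<8s^6\delta$.

Now $W$ and $R^\Omega/W$ are stably free, hence free. So an element of $\SL_\Omega(R)$ takes $W$ to the span of the first $|J|-|P|$ basis vectors. After this, $W_0\to R^I$ is an isomorphism.

For the last statement take $\delta=1$ and $F_\beta(\sigma)=\sigma\in R$. Each gate then costs at most $|N|$ moves, and the last element costs $O(|\Omega|^2)=O(|N|s^6)$ moves.
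\end{proof}

\subsection{Gates at almost no cost}

\begin{definition}
Let $H,N\subset\{1,\dots,n\}$ be disjoint. A matrix $A\in\SL_n(R)$ is \textit{$(H,N)$-framed} if
\begin{enumerate}
\item it agrees with the identity matrix outside the blocks $V:=A_{N,H}$ and $B:=A_{N,N}$, and
\item there is a set $H_0\subset H$ of size $s$ such that every row of $V_{N,H_0}$ is primitive.
\end{enumerate}
Its \textit{size} is $|N|(|H|+|N|)$. The \textit{excess} of a sequence of moves from one framed matrix to another is the number of moves minus the decrease in size.
\end{definition}

The rows in $H$ are standard basis vectors. Hence any entry of $V$ can be changed at will by one row move, which changes nothing else.

We also need the following operation. Let $X\subset N$, let $H',H''\subset H$ be disjoint, and let $\sigma\in R^{H'\times H''}$. Subtract $\sigma$ times the rows $H''$ from the rows $H'$. Then subtract $V_{X,H'}$ times the rows $H'$ from the rows $X$, and finally restore the rows $H'$. The only net changes are
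\[
V_{X,H''}\mapsto V_{X,H''}+V_{X,H'}\,\sigma,\qquad V_{X,H'}\mapsto0.
\]
We call this a \textit{transfer on $X$ from $H'$ to $H''$ with parameter $\sigma$}. It takes one move per cleared entry and $2|H'||H''|$ further moves, however large $X$ is.

\begin{lemma}\label{cheap}
Let $A$ be $(H,N)$-framed with $|H|\geq d+3s$, and let a layout of width $d$ in $N$ be given. Then there is a gate $G$ with this layout which has the following property. For all parameters $\sigma_1,\sigma_2$, one can pass with excess $O(n^{2/3}s^2)$ to an $(\tilde H,N)$-framed matrix with $|\tilde H|=|H|-d-2s$ in which $B$ is replaced by $G(\sigma_1,\sigma_2)B$.
\end{lemma}

\begin{proof}
Choose disjoint sets $D,H_1,H_2\subset H\setminus H_0$ of sizes $d,s,s$, and put $J:=\bigcup J_\beta$.

\textit{Step 1.} For $e=1,\dots,d$, make a transfer from $H_0$ to $D\cup H_2$ on the set of the $e$-th elements of the $J_\beta$. The rows of $V_{N,H_0}$ are primitive, and different rows of one $J_\beta$ use different parameters. So each resulting block $V_{J_\beta,D\cup H_2}$ is a surjective affine function of the parameters. By Lemma~\ref{generic} we can arrange that every row of $V_{J,H_2}$ is primitive, and that for every $\beta$ the following two matrices are primitive: the matrix $M'$ of the first $d-s$ rows of $V_{J_\beta,D}$, and the matrix $M''$ of the first $d-2s$ columns of $M'$.

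The kernel of $M'$ is a free direct summand of $R^D$ of rank $s$. As $M''$ is primitive, the projection of this kernel to the last $2s$ coordinates is injective modulo every prime, and so has a left inverse. By altering the lower right $s\times2s$ corner of $V_{J_\beta,D}$, we can therefore make the last $s$ rows induce an isomorphism $\ker M'\to R^s$. Thus $2s^2$ moves for each $\beta$ make all the $V_{J_\beta,D}$ invertible. Finally we clear $V_{J,H_1}$.

\textit{Step 2.} By Lemma~\ref{generic}, choose $\tau$ such that all rows of $V_{N\setminus J,H_1}+V_{N\setminus J,H_0}\tau$ are primitive. Let $\sigma_i=(\sigma_{i1},\dots,\sigma_{id})$ for $i=1,2$, with arbitrary $\sigma_{ie}\in R^{H_0\times D}$. For each $i$ and $e$, make a transfer from $H_0$ to $D\cup H_1$ with parameter $(\sigma_{ie},\tau)$ on the set of the $e$-th elements of those $I_\beta$ with $\epsilon(\beta)=i$. On the remaining rows of $N\setminus J$, use the parameter $(0,\tau)$. Then
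\[
F_\beta:=-V_{I_\beta,D}\,(V_{J_\beta,D})^{-1}
\]
is a surjective affine function of $\sigma_{\epsilon(\beta)}$. These functions define the gate $G$. For every $\beta$, add $F_\beta$ times the rows $J_\beta$ to the rows $I_\beta$. This takes $d^2$ moves and clears the $d^2$ entries of $V_{I_\beta,D}$. Altogether it replaces $B$ by $G(\sigma_1,\sigma_2)B$. It does not affect the columns $H_0\cup H_1$, which vanish on $J$.

\textit{Step 3.} Clear the rest of $V_{N,D}$. Make a transfer on $N\setminus J$ from $H_1$ to $H_2$, chosen by Lemma~\ref{generic} so that all rows of $V_{N\setminus J,H_2}$ become primitive. The matrix is now $(\tilde H,N)$-framed for $\tilde H:=H\setminus(H_0\cup H_1\cup D)$, with $H_2$ in the role of $H_0$.

Each of the $(d+2s)|N|$ entries of $V$ in the discarded columns was cleared by one move, and this number is the decrease in size. The remaining moves are $O(ds)$ for each of the at most $3d+2$ transfers, and $2s^2$ for each of the at most $n/d$ corners. So the excess is $O(d^2s+ns^2/d)=O(n^{2/3}s^2)$.
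\end{proof}

\subsection{Creating the frame}

The term $n$ in Theorem~\ref{main} is spent in the following lemma.

\begin{lemma}\label{frame}
Let $H=\{1,\dots,h\}$ and $N=\{h+1,\dots,n\}$. Every $A\in\SL_n(R)$ can be turned into an $(H,N)$-framed matrix by at most $hn+n+O(h^2)$ moves.
\end{lemma}

\begin{proof}
Put $m:=\lceil3\sqrt{hn}\rceil$, so that $ms^{15}=O(h^2)$. Let
\[
H_0=\{1,\dots,s\},\quad C=\{1,\dots,m\},\quad C'=\{m+1,\dots,m+s\},\quad P=\{1,\dots,3m\},
\]
and $\tilde C=C\cup C'$. Partition the indices outside $\tilde C$ into sets $X_c$, $c\in C$, of size at most $n/m$. Let $f_1,\dots,f_n$ be the columns of $A$, and let $\mathbf 1$ be the column all of whose entries are $1$. For $t\in R^P\subset R^n$ put
\[
z:=A^{-1}(\mathbf 1+t),\qquad\gamma_c:=f_c+\sum_{j\in X_c}z_jf_j\quad(c\in C).
\]
Let $\Gamma(t)$ be the $P\times C$ matrix formed by the rows $P$ of the $\gamma_c$. Its $c$-th column is an affine function of $t$ with linear part $\Pi_c=A_{P,X_c}(A^{-1})_{X_c,P}$. Over $K$ and over every residue field, $\Pi_c$ has rank at most $n/m$, whereas
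\[
\Pi:=\sum_{c\in C}\Pi_c=1-A_{P,\tilde C}(A^{-1})_{\tilde C,P}
\]
has rank at least $3m-(m+s)\geq m$.

\begin{claim}
Let $\kappa$ be $K$ or a residue field. Every affine subspace $E\subset\kappa^P$ of codimension at most $2hn/m$ contains a point $t$ with ${\rm rank}\,\Gamma(t)\geq2h$.
\end{claim}

Take $t\in E$ with $\Gamma(t)$ of maximal rank $\rho$, and suppose that $\rho<2h$. Let the columns $c_1,\dots,c_\rho$ be a basis of the column space $U$. The vectors parallel to $E$ which are killed by $\Pi_{c_1},\dots,\Pi_{c_\rho}$ form a space $E'$ of codimension at most $4hn/m$. For $t'\in E'$, the matrix $\Gamma(t+t')$ has the same columns $c_1,\dots,c_\rho$, so by maximality all its columns lie in $U$. Hence $\Pi E'\subset U$, and $m\leq2h+4hn/m\leq6hn/m$. This contradicts the choice of $m$ and proves the claim.

By the claim and Zariski density, there is a $t_1\in R^P$ for which some $2h$ columns of $\Gamma(t_1)$ are independent over $K$. They remain independent modulo all but finitely many primes. The common kernel $E_1\subset R^P$ of the corresponding maps $\Pi_c$ is a direct summand of corank at most $2hn/m$, and these columns are constant on $t_1+E_1$. Apply the claim at the exceptional primes and use the Chinese remainder theorem. This gives a $t\in t_1+E_1$ such that $\Gamma(t)$ has rank at least $2h$ modulo every prime. We fix this $t$.

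Put $f:=\sum_{c\in C}(1-z_c)f_c$, and put $\gamma_c:=f_c+\lambda_cf$ for $c\in C'$, where $\lambda\in R^{C'}$ is still to be chosen. We have
\begin{equation}\label{sum}
\sum_{c\in C}\gamma_c=\mathbf 1+t+f-\sum_{c\in C'}z_cf_c.
\end{equation}
Let $i\notin P$. Suppose that for some $\lambda$ over $\overline K$ or over a residue field, the $i$-th entries of all $\gamma_c$ with $c\in\tilde C$ vanish. If the $i$-th entry of $f$ vanished, then so would those of the $f_c$ with $c\in C'$, and \eqref{sum} would give $0=1$. So that entry is non-zero, and $\lambda$ is uniquely determined. Thus each row $i\notin P$ excludes at most one $\lambda$ over each of these fields. As $n<2^s$, Lemma~\ref{codim} provides a $\lambda\in R^{C'}$ which is not excluded modulo any prime.

Replace $f_c$ by $\gamma_c$, first for $c\in C'$ and then for $c\in C$. This takes at most $sm+n$ column moves. We keep the name $A$ for the current matrix. Now $A_{P,\tilde C}$ has rank at least $2h$ modulo every prime, and the rows $A_{i,\tilde C}$ with $i\notin P$ are primitive.

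By Lemma~\ref{generic} there is a $\Sigma\in R^{\tilde C\times H_0}$ such that $A_{P,\tilde C}\Sigma$ and all the rows $A_{i,\tilde C}\Sigma$ with $i\notin P$ are primitive. Then $\Sigma$ is primitive. By Lemma~\ref{stable}, it consists of the first $s$ columns of a product of $O(ms)$ elementary matrices in $\SL_{\tilde C}(R)$. Multiply $A$ on the right by this product. The rows $A_{i,H_0}$ with $i\notin P$ are now primitive, and they will not change again. Use $O(ms)$ row moves within $P$ to make $A_{P,H_0}=\binom{1_s}0$, and at most $sn$ column moves to clear the rest of the rows $H_0$.

The block $A':=A_{P\setminus H_0,\tilde C\setminus H_0}$ has rank at least $2h-s$ modulo every prime. By Lemma~\ref{generic}, $A'\Sigma'$ is primitive for some $\Sigma'$ with $h-s$ columns. Put $H':=H\setminus H_0$. By Lemma~\ref{minor}, $O(ms^{15})$ row moves within $P\setminus H_0$ make the rows $H'$ of $A'\Sigma'$ an invertible matrix. The rows $H'$ of $A'$ then form a primitive matrix. By the transpose of the same lemma, $O(ms^{15})$ column moves within $\tilde C\setminus H_0$ make $A_{H',H'}$ invertible. Lemma~\ref{stable}, applied with two further rows from $P\setminus H$, turns this block into the identity by $O(h^2)$ row moves. At most $(h-s)n$ column moves clear the rest of the rows $H'$. Finally, add the first row to each row in $P\setminus H$, which makes these rows primitive on $H_0$ as well.
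\end{proof}

With these lemmas we can complete the proof of the main theorem.

\begin{proof}[Proof of the second inequality in Theorem~\ref{main}]
By Lemma~\ref{frame}, at most $hn+n+O(h^2)$ moves turn a given matrix into a framed matrix of size $(n-h)n$ with $|H|=h$. As long as $|N|\geq d$, we carry out the following round.

Choose disjoint $I,J\subset N$ of size $k=\lfloor|N|/2\rfloor$. The matrix $B_{N,J}$ is primitive. Make $B_{I,J}$ invertible by Lemma~\ref{minor} with $\delta=d$, the gates being supplied by Lemma~\ref{cheap}. The gates contribute an excess of $O(n^{2/3}s^{17})$. The final element of $\SL_\Omega(R)$ takes $O(s^{12}d^2)$ row moves, after which $s|\Omega|$ moves restore the block $V_{\Omega,H_0}$. So the excess up to this point is $O(n^{2/3}s^{17})$.

Next add $(1-B_{J,J})(B_{I,J})^{-1}$ times the rows $I$ to the rows $J$, so that $B_{J,J}=1$. Clear $V_{J,H}$. Then clear $B_{N\setminus J,J}$ by row moves and $B_{J,N\setminus J}$ by column moves. The block $V_{N\setminus J,H}$ is unchanged, so the result is $(H,N\setminus J)$-framed. These steps take
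\[
k^2+k|H|+2k(|N|-k)
\]
moves, which is exactly the decrease in size. This ends the round.

There are at most $s$ rounds. Together they remove at most $2s^{16}(d+2s)\leq h-d-3s$ indices from $H$, so Lemma~\ref{cheap} is always applicable. At the end $3\leq|N|<d$. We clear $V$ with one move per entry and reduce $B$ to the identity with $O(d^2)$ moves. The total number of moves is at most
\[
hn+n+O(h^2)+(n-h)n+O(n^{2/3}s^{18})=n^2+n+O(n^{2/3}s^{34}).\qedhere
\]
\end{proof}

\section{What remains}

By Theorem~\ref{main}, any two rings $R,R'$ of $S$-integers, in global fields of any characteristics, satisfy
\[
|\nu_n(R)-\nu_n(R')|=O(n^{2/3}(\log n)^{34}).
\]
Trost's conjecture asks for this difference to be zero. We have not proved this, nor have we determined $\nu_n(R)$ for any single $n\geq3$. For $n=3$, our theorem contributes only the bound $\nu_3(R)\geq10$.

We made no attempt to optimize the power of the logarithm. The exponent $2/3$ arises from balancing the two costs $d^2s$ and $ns^2/d$ in Lemma~\ref{cheap}, and we know of no obstruction corresponding to either of them. This suggests that the torus accounts for everything but a bounded term:

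\begin{conjecture}
There is an absolute constant $c'$ such that $\nu_n(R)\leq n^2+n+c'$ for all $n\geq3$ and all rings $R$ of $S$-integers in global fields.
\end{conjecture}

\begin{thebibliography}{9}

\bibitem{AR} N.~Alon and Y.~Roichman, \textit{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{CK} D.~Carter and G.~Keller, \textit{Bounded elementary generation of ${\rm SL}_n(\mathcal O)$}, Amer. J. Math. \textbf{105} (1983), 673--687; and \textit{Elementary expressions for unimodular matrices}, Comm. Algebra \textbf{12} (1984), 379--389.

\bibitem{CEKSTV} L.~Chen, W.~Eberly, E.~Kaltofen, B.~D.~Saunders, W.~J.~Turner and G.~Villard, \textit{Efficient matrix preconditioners for black box linear algebra}, Linear Algebra Appl. \textbf{343--344} (2002), 119--146.

\bibitem{DS} Z.~Dvir and A.~Shpilka, \textit{Towards dimension expanders over finite fields}, Combinatorica \textbf{31} (2011), 305--320.

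\bibitem{KPV} B.~Kunyavski\u{\i}, E.~Plotkin and N.~Vavilov, \textit{Uniform bounded elementary generation of Chevalley groups}, arXiv:2307.15756.

\bibitem{Nica} B.~Nica, \textit{On bounded elementary generation for ${\rm SL}_n$ over polynomial rings}, Israel J. Math. \textbf{225} (2018), 403--410.

\bibitem{Trost} A.~A.~Trost, \textit{Elementary bounded generation for ${\rm SL}_n$ for global function fields and $n\geq3$}, arXiv:2206.13958.

\end{thebibliography}

\end{document}
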